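\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ISP}{ISP}

\newcommand{\dB}{\mathbb{B}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\uhr}{\upharpoonright}

\title[Jakob's criterion for the approximation property]{A short proof of Jakob's criterion for the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E35, 03E40}
\keywords{Approximation property, strong distributivity, Mitchell forcing}

\begin{document}

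\begin{abstract}
We give a short, self-contained proof of Jakob's criterion for the ${<}\,\delta$-approximation property of iteration-like forcing orders. A single maximal antichain replaces the transfinite game of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

The principle $\ISP$ of Weiss \cite{Weiss} expresses the combinatorial content of supercompactness in a form that can hold at small cardinals. To force it, one typically finds a branch through a slender list in a larger model and then shows that the branch lies in the intended one. The tool for the second step is the ${<}\,\delta$-approximation property, which originates in work of Mitchell \cite{MitchellTrees} and Hamkins \cite{Hamkins}.

The classical examples of forcings with this property are iterations $\dP*\dot{\dQ}$ in which $\dP$ is small and atomless and $\dot{\dQ}$ is sufficiently closed (see \cite{Hamkins} and \cite{MitchellApprox}). Unger showed that a poset whose square is $\delta$-cc.\ has the ${<}\,\delta$-approximation property \cite[Lemma 2.4]{UngerTrees}, and that this chain condition can replace the smallness of $\dP$ \cite{UngerFragility}. Usuba \cite{Usuba} treated iterations whose first factor is $\delta$-cc.\ and adds no cofinal branch to a $\delta$-Suslin tree. Jakob extended Unger's theorem to abstract orders on products, while weakening closure to strong distributivity. The result is the main theorem of \cite{JakobSlender}, where it is applied to variants of Mitchell forcing in order to obtain models of $\ISP$:

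\begin{introtheorem}[Jakob]\label{ThmA}
Suppose that $\delta$ is a cardinal and $R$ is an iteration-like order on $\dP\times\dQ$. If the square of the base ordering is $\delta$-cc.\ and the term ordering is strongly ${<}\,\delta$-distributive, then $(\dP\times\dQ,R)$ has the ${<}\,\delta$-approximation property.
\end{introtheorem}

The only earlier proof we know in this generality is the one in \cite{JakobSlender}. It turns a counterexample into a winning strategy in a game of length $\delta$. The strategy builds an increasing chain of small test sets, along with pairs of conditions which agree on the earlier sets and disagree on the current one. The contradiction comes from a characterization of strong distributivity by this game \cite[Section 3]{JakobDisjoint}. The proof of that characterization, which follows Foreman \cite{Foreman}, is a second transfinite construction.

We need neither construction. Given a name $\dot{x}$, we take one maximal antichain among all pairs of conditions which share their $\dQ$-coordinate and disagree about $\dot{x}$. After strengthening the $\dQ$-coordinate, fewer than $\delta$ members of the antichain remain relevant. Choosing one point of disagreement for each of them gives a test set $z$. By maximality, deciding $\dot{x}$ on $z$ then suffices to decide all of $\dot{x}$ (Theorem \ref{TestSet}). Thus $z$ is found without any assumption on $\dot{x}$, and the hypothesis that $\dot{x}$ is approximated is used only once, at the very end.

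Both of our lemmas have predecessors. Lemma \ref{Local} is a form of Easton's lemma, and its proof adapts Jakob's argument that strongly distributive forcing preserves chain conditions \cite[Lemma 3.4]{JakobDisjoint}. Lemma \ref{Split} is a version of \cite[Lemma 3.9]{JakobSlender}, with a similar case distinction and a shorter proof. Applying the chain condition of the square to disagreeing pairs is also an idea from the earlier work. Our contribution is to choose the antichain in advance and to read the test set off from it. Both lemmas are proved in full, and we rely on nothing beyond the basic theory of forcing.

Section 2 fixes notation. Section 3 contains the remaining definitions and the proof of Theorem \ref{ThmA}.

\section{Preliminaries}

For background on forcing we refer to \cite{Jech}. Orders are reflexive and transitive but need not be antisymmetric, and smaller conditions are stronger. We write $\dP\uhr p$ for the set of conditions below $p$ and $\Gamma$ for the canonical name of the generic filter, and we omit checks on names for ground-model objects. An antichain is a set of pairwise incompatible conditions. Throughout, $\delta$ is a cardinal, not necessarily regular.

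\begin{definition}
A forcing order has the \emph{${<}\,\delta$-approximation property} if the following holds in each of its generic extensions: whenever $x\subseteq X\in V$ and $x\cap z\in V$ for all $z\in([X]^{<\delta})^V$, we have $x\in V$.
\end{definition}

Given a name $\dot{x}$ and a set $Y\in V$, we say that a condition \emph{decides $\dot{x}$ on $Y$} if it decides the statement $\xi\in\dot{x}$ for every $\xi\in Y$. This is the same as forcing $\dot{x}\cap Y=y$ for some $y\in V$.

\section{Antichains and Orders on Products}

\subsection*{Strong Distributivity}\hfill

The following notion was introduced in \cite{JakobDisjoint}.

\begin{definition}
An order $\dT$ is \emph{strongly ${<}\,\delta$-distributive} if, given $t\in\dT$ and open dense sets $D_\alpha\subseteq\dT\uhr t$ for $\alpha<\delta$, one can choose $t_\alpha\in D_\alpha$ so that $(t_\alpha)_{\alpha<\delta}$ is descending.
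\end{definition}

The chain condition and the distributivity enter the proof only through the next lemma.

\begin{lemma}\label{Local}
Let $\dT$ be a strongly ${<}\,\delta$-distributive order with a greatest element, let $\dB$ be $\delta$-cc.\ and let $W\subseteq\dT\times\dB$ be an antichain. Then there is $t\in\dT$ such that
$$W_t:=\{(s,b)\in W\mid s\text{ is compatible with }t\}$$
has size ${<}\,\delta$.
\end{lemma}

\begin{proof}
Let $\dot{f}$ be a $\dT$-name for a bijection from an ordinal onto $\{(s,b)\in W\mid s\in\Gamma\}$. Choose a descending sequence $(t_\alpha)_{\alpha<\delta}$ such that each $t_\alpha$ either forces $\alpha\notin\dom(\dot{f})$ or forces $\dot{f}(\alpha)=(s_\alpha,b_\alpha)$ for some $(s_\alpha,b_\alpha)\in W$. Let $\gamma$ be the first index at which the former happens, or $\gamma:=\delta$ if there is none.

For $\alpha<\beta<\gamma$, the condition $t_\beta$ forces that $(s_\alpha,b_\alpha)\neq(s_\beta,b_\beta)$ and that $s_\alpha,s_\beta\in\Gamma$. So $s_\alpha$ and $s_\beta$ are compatible, and since $W$ is an antichain, $b_\alpha$ and $b_\beta$ are not. By the $\delta$-cc., $\gamma<\delta$.

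Now $t:=t_\gamma$ forces $\ran(\dot{f})=\{(s_\alpha,b_\alpha)\mid\alpha<\gamma\}$. This set includes $W_t$, because for $(s,b)\in W_t$ any common extension of $s$ and $t$ forces $(s,b)\in\ran(\dot{f})$.
\end{proof}

\subsection*{Orders on Products}\hfill

We recall \cite[Definition 3.5]{JakobSlender} in lighter notation.

\begin{definition}
Let $\dP$ and $\dQ$ be nonempty sets and let $R$, written $\leq$, be an order on $\dP\times\dQ$.
\begin{enumerate}
\item In the \emph{base ordering} on $\dP$, $p'\leq p$ means that $(p',q')\leq(p,q)$ for some $q,q'\in\dQ$.
\item In the \emph{section ordering} on $\dQ$ at $p$, $q'\leq_p q$ means that $(p,q')\leq(p,q)$.
\item In the \emph{term ordering} on $\dP\times\dQ$, $(p',q')$ lies below $(p,q)$ if $p'=p$ and $q'\leq_p q$.
\end{enumerate}
The order $R$ is \emph{iteration-like} if it has the following four properties.
\begin{enumerate}[label=(\roman*)]
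\item \emph{Basedness:} If $p'\leq p$, then $(p',q)\leq(p,q)$ for every $q$.
\item \emph{Projection:} If $(p',q')\leq(p,q)$, there is $s\leq_p q$ with $(p',s)\leq(p',q')\leq(p',s)$.
\item \emph{Refinement:} If $p'\leq p$ and $q'\leq_p q$, then $q'\leq_{p'}q$.
\item \emph{Mixing:} If $q_0,q_1\leq_p q$, there are $s\leq_p q$ and $p_0,p_1\in\dP$ with $(p_i,s)\leq(p,q_i)$ for $i=0,1$.
\end{enumerate}
\end{definition}

The guiding example is a two-step iteration with an atomless first factor. For the rest of the paper, $R$ is iteration-like and $\dP$ carries the base ordering, which is transitive by (i). Properties (i) and (iii) combine to give
\begin{equation}\label{Mon}\tag{$*$}
p''\leq p'\leq p\ \text{ and }\ q'\leq_p q\quad\Longrightarrow\quad(p'',q')\leq(p',q')\leq(p',q).
\end{equation}

We will deduce Theorem \ref{ThmA} from the following statement about arbitrary names.

\begin{theorem}\label{TestSet}
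Assume the hypotheses of Theorem \ref{ThmA}. For every name $\dot{x}$, set $X$ and condition $(p,q)$, there are $t\leq_p q$ and $z\in[X]^{<\delta}$ such that every $r\leq(p,t)$ which decides $\dot{x}$ on $z$ also decides $\dot{x}$ on $X$.
\end{theorem}

We first show that an undecided statement can be decided in opposite ways by two conditions with the same second coordinate.

\begin{lemma}\label{Split}
Suppose that $r\leq(p,t)$ does not decide the statement $\varphi$. Then there are $s\leq_p t$ and $p_0,p_1\leq p$ such that $(p_0,s)$ and $(p_1,s)$ extend $r$ and force $\varphi$ and $\neg\varphi$, respectively.
\end{lemma}

\begin{proof}
Write $r=(p',q')$. It is enough to find $s'\leq_{p'}q'$ and $p_0,p_1\leq p'$ with $(p_0,s')\Vdash\varphi$ and $(p_1,s')\Vdash\neg\varphi$. Indeed, projection applied to $(p',s')\leq(p,t)$ then gives $s\leq_p t$ with $s\leq_{p'}s'$, and $(p_i,s)\leq(p_i,s')\leq r$ by \eqref{Mon}.

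By projection, there are $a_0,a_1\leq p'$ and $q_0,q_1\leq_{p'}q'$ with $(a_0,q_0)\Vdash\varphi$ and $(a_1,q_1)\Vdash\neg\varphi$. If already $(p',q_0)\Vdash\varphi$ and $(p',q_1)\Vdash\neg\varphi$, then mixing $q_0$ and $q_1$ provides $s'$, $p_0$ and $p_1$. Otherwise we may assume by symmetry that $(p',q_0)\not\Vdash\varphi$. By projection, there are $p_1\leq p'$ and $s'\leq_{p'}q_0$ with $(p_1,s')\Vdash\neg\varphi$. Since $(a_0,s')\leq(a_0,q_0)$ by \eqref{Mon}, we can take $p_0:=a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TestSet}]
Let $\dT:=\{s\in\dQ\mid s\leq_p q\}$, ordered by $\leq_p$, and let $\dB:=(\dP\uhr p)^2$. Then $\dB$ is $\delta$-cc., and $\dT$ is strongly ${<}\,\delta$-distributive, being a copy of the term ordering below $(p,q)$. Call $\xi\in X$ a \emph{witness} for $(s,p_0,p_1)\in\dT\times\dB$ if
$$(p_0,s)\Vdash\xi\in\dot{x}\qquad\text{and}\qquad(p_1,s)\Vdash\xi\notin\dot{x}.$$
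By \eqref{Mon}, a witness for a triple is a witness for all its extensions in $\dT\times\dB$.

Let $W\subseteq\dT\times\dB$ be maximal among the antichains consisting of triples that have a witness, and fix a witness $\xi_w$ for each $w\in W$. Take $t\in\dT$ as in Lemma \ref{Local} and let
$$z:=\{\xi_w\mid w\in W_t\}\in[X]^{<\delta}.$$

Suppose that $r\leq(p,t)$ does not decide $\dot{x}$ on $X$. By Lemma \ref{Split}, there is a triple $(s,p_0,p_1)$ which has a witness and satisfies $s\leq_p t$ and $(p_0,s),(p_1,s)\leq r$. By maximality, this triple has a common extension $(u,p_0',p_1')$ with some $w\in W$. Since $u\leq_p t$, we have $w\in W_t$, so $\xi_w\in z$. The conditions $(p_0',u)$ and $(p_1',u)$ extend $r$ by \eqref{Mon}, and they decide $\xi_w\in\dot{x}$ in opposite ways. Hence $r$ does not decide $\dot{x}$ on $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Suppose that some $(p,q)$ forces that $\dot{x}\subseteq X$, that $\dot{x}\cap z\in V$ for all $z\in([X]^{<\delta})^V$, and that $\dot{x}\notin V$. Take $t$ and $z$ from Theorem \ref{TestSet}. Since $(p,t)$ forces $\dot{x}\cap z\in V$, some $r\leq(p,t)$ decides $\dot{x}$ on $z$. Then $r$ decides $\dot{x}$ on $X$ and therefore forces $\dot{x}\in V$, a contradiction.
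\end{proof}

\end{document}
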